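\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eu}{\mathcal{E}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\pa}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\irrF}{F^{\mathrm{irr}}}
\newcommand{\wt}{\widetilde}

\title{The Hodge filtration of an arbitrary mixed Hodge module on a vector bundle and the Fourier-Laplace transform}
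\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T.~Saito proved that the Hodge filtration of a monodromic mixed Hodge module splits along the generalized eigenspaces of the Euler vector field, and he computed the irregular Hodge filtration of the Fourier-Laplace transform.
We extend both results to every mixed Hodge module on a vector bundle, replacing the eigenspaces by two Kashiwara-Malgrange filtrations.
We then allow irregular singularities.
For exponential irregular mixed Hodge modules the first result remains true.
The second always holds as an inclusion, and it is an equality exactly when the underlying $D$-module has no slopes at infinity.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\pi\colon E\to X$ be an algebraic vector bundle of rank $n\geq 1$ on a smooth complex variety, with Euler vector field $\eu$.
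We keep the conventions of T.~Saito~\cite{TS}.
Thus $D$-modules are algebraic left modules, a module $M$ on $E$ is identified with $\pi_*M$, and an $O_X$-submodule $F\subset M$ determines an $O_X$-submodule $F^\wedge$ of the Fourier-Laplace transform $M^\wedge$.

Suppose that $M$ underlies a mixed Hodge module and is monodromic, that is, $M$ is the sum of the generalized eigenspaces $M^\beta$ of $\eu$.
Theorems~1.1 and~1.4 of \cite{TS} state that, for $p\in\ZZ$ and $\gamma\in\RR$,
\begin{align}
F_pM&=\bigoplus_{\beta\in\RR}F_pM\cap M^\beta,\label{old1}\\
\irrF_\gamma M^\wedge&=\bigoplus_{\beta\in\RR}(F_{\lfloor\gamma-\beta\rfloor}M\cap M^\beta)^\wedge.\label{old2}
\end{align}
Chen-Dirks~\cite{CD} gave another proof of (\ref{old1}).
Our purpose is to remove the assumption of monodromicity from both formulas, and then to decide how far regularity can be removed.

In general $\eu$ has no eigenvector in $M$, and we use two filtrations instead.
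The first is the decreasing Kashiwara-Malgrange filtration $V^\bullet M$ along the zero section.
The second is the increasing filtration $U_\bullet M$ defined by $(U_\beta M)^\wedge=V^{-\beta-n}M^\wedge$, a refined order of growth at infinity.
Both depend only on the $D$-module $M$, and $\eu-\beta$ is nilpotent on their graded pieces of index $\beta$.
We set
\[M^{[\beta]}:=U_\beta M\cap V^\beta M.\]
For monodromic $M$ we have $U_\beta M=\bigoplus_{\beta'\leq\beta}M^{\beta'}$ and $V^\beta M=\bigoplus_{\beta'\geq\beta}M^{\beta'}$, so $M^{[\beta]}=M^\beta$.
Hence the following contains (\ref{old1}).

\begin{thm}[Theorem~\ref{decomp}]\label{A}
For every mixed Hodge module on $E$ and every $p\in\ZZ$, we have
\[F_pM=\sum_{\beta\in\RR}F_pM\cap M^{[\beta]}.\]
The sum $M=\sum_\beta M^{[\beta]}$ is direct if and only if $M$ is monodromic.
\end{thm}

In other words, each $F_pM$ is spanned by sections whose order along the zero section is at least their growth at infinity.
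We prove this by applying the Kodaira-Saito vanishing theorem to highly ramified pullbacks of $M$ over a toric surface (Proposition~\ref{split}).
The proof does not use (\ref{old1}).

Formula (\ref{old2}) extends as follows.

\begin{thm}[Theorem~\ref{FL}]\label{B}
For every mixed Hodge module on $E$ and every $\gamma\in\RR$, we have
\[\irrF_\gamma M^\wedge=\sum_{p\in\ZZ}(F_pM\cap U_{\gamma-p}M)^\wedge.\]
\end{thm}

Here $M^\wedge$ is in general irregular, so it cannot underlie a mixed Hodge module as it does in Theorem~1.5 of \cite{TS}.
That theorem nevertheless survives after specialization to the zero section.

\begin{cor}[Corollary~\ref{special}]\label{C}
For every mixed Hodge module on $E$, the filtration $\{\irrF_pM^\wedge\}_{p\in\ZZ}$ induces on $\gr_VM^\wedge$ the Hodge filtration of a monodromic mixed Hodge module. Moreover,
\[\gr^{\irrF}_\gamma M^\wedge\simeq\bigoplus_{p+\beta=\gamma}(\gr^F_p\gr^U_\beta M)^\wedge.\]
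\end{cor}

Next we let $M$ itself be irregular.
We call an irregular mixed Hodge module \cite{Sab} on $E$ \emph{exponential} if it is obtained from a mixed Hodge module on $E\times\CC_t$ by twisting with $e^{-t}$ and integrating along $t$.
This class contains mixed Hodge modules, their exponential twists and their Fourier-Laplace transforms; see Remark~\ref{scope} for its relation to the general notion.
Theorem~\ref{A} holds throughout this class. Theorem~\ref{B} does not (Example~\ref{counter}), and we determine exactly when it holds.
The answer is a condition on the $D$-module alone (Definition~\ref{slopes}), which for $E=\CC$ is the regularity of $M$ at $\infty$.

\begin{thm}[Theorems~\ref{irrdecomp} and~\ref{irrFL}]\label{D}
Let $M$ underlie an exponential irregular mixed Hodge module on $E$.
\begin{enumerate}
\item[(i)] For every $\gamma\in\RR$, we have $\irrF_\gamma M=\sum_\beta\irrF_\gamma M\cap M^{[\beta]}$.
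\item[(ii)] For every $\gamma\in\RR$, we have $\irrF_\gamma M^\wedge\subset\sum_\beta(\irrF_{\gamma-\beta}M\cap U_\beta M)^\wedge$.
\item[(iii)] The inclusion in (ii) is an equality for all $\gamma$ if and only if $M$ has no slopes at infinity.
\end{enumerate}
\end{thm}

In particular, (\ref{old1}) and (\ref{old2}) do not require regular singularities.

\begin{cor}[Corollary~\ref{irrmon}]\label{E}
If $M$ in Theorem~\ref{D} is monodromic, then
\[\irrF_\gamma M=\bigoplus_\beta\irrF_\gamma M\cap M^\beta,\qquad
\irrF_\gamma M^\wedge=\bigoplus_\beta(\irrF_{\gamma-\beta}M\cap M^\beta)^\wedge.\]
\end{cor}

When there are slopes we still obtain an exact formula for $\irrF_\bullet M^\wedge$, but only in terms of the mixed Hodge module on $E\times\CC_t$ (Proposition~\ref{present}).
We do not treat the extension to the projective compactification, which is also studied in \cite{TS}.

\begin{rem}
The proof of Theorem~\ref{B} follows \cite{TS} in computing the $V$-filtration of the rescaled module.
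Outside the monodromic case, the closest earlier result known to us concerns $E=\CC$: Sabbah-Yu~\cite{SY} express the irregular Hodge numbers of the general fiber of $M^\wedge$ through the limit Hodge numbers of $M$ at infinity. See Qin-Zhang~\cite{QZ} for related comparisons of Hodge numbers.
Weighted $V$-filtrations of mixed Hodge modules are studied in \cite{CDO}. Their dependence on the weight was analyzed by Sabbah~\cite{Prox} and recently by Davis-Yang~\cite{DY}, and Lemma~\ref{convex} belongs to that circle of ideas.
Combining vanishing theorems with the multiplication maps of a torus is a known device; see for example \cite{Fuj}.
\end{rem}

\section{Weighted Kashiwara-Malgrange filtrations}

\subsection{Definition}
All our assertions are local on $X$. So we work on affine varieties and identify modules with their global sections, unless we say otherwise.

Let a torus $H$ act on a smooth affine variety $Y$.
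A \emph{weight} is an element $w\in\mathrm{Hom}(\CC^*,H)\otimes\QQ$.
It defines a vector field $\theta_w$, and $D=D_Y$ is graded by the eigenvalues of $[\theta_w,\,\cdot\,]$.
Let $U^w_cD$ be the sum of the pieces of degree $\leq c$.

\begin{defi}
For a coherent $D$-module $N$, we denote by $\{U^w_\beta N\}_{\beta\in\RR}$ the filtration, if it exists, such that
\begin{enumerate}
\item[(U1)] $U^w_\beta N=\sum_jU^w_{\beta-\beta_j}D\cdot g_j$ for some finite set of generators $g_j$ of $N$ and some $\beta_j\in\RR$;
\item[(U2)] $\theta_w-\beta$ is nilpotent on $\gr^w_\beta N:=U^w_\beta N/U^w_{<\beta}N$.
\end{enumerate}
\end{defi}

Its jumps form a discrete set, and $U^w_{\beta+\varepsilon}=U^w_\beta$ for small $\varepsilon>0$.
We have $U^{dw}_{d\beta}=U^w_\beta$ for $d\in\QQ_{>0}$.
If $Y=E$ and $\theta_w=\eu$, then $U_\beta=U^w_\beta$ and $V^\beta=U^{-w}_{-\beta}$.

We recall the usual reduction to the case of a divisor.
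Let $w$ be integral, let $\mu\colon Y\times\CC^*_u\to Y$ be $(y,u)\mapsto w(u)^{-1}y$, and let $j$ be the inclusion of $Y\times\CC^*$ in $Y\times\CC$.
Then $\wt N:=j_*\mu^*N$ is $N[u^{\pm1}]$.
An operator $P\in D$ of degree $c$ acts on it as $u^cP$, and $u\pa_u$ acts on $u^kN$ as $k-\theta_w$.
Therefore (U1) and (U2) say that
\begin{equation}\label{VU}
V^\gamma\wt N=\bigoplus_{k\in\ZZ}u^k\,U^w_{k-\gamma}N
\end{equation}
is the Kashiwara-Malgrange filtration of $\wt N$ along $u=0$.
Conversely, the latter filtration always has the form (\ref{VU}), because it is stable under the grading operator $u\pa_u+\theta_w$ and satisfies $uV^\gamma=V^{\gamma+1}$.

So $U^w$ is unique, and it inherits the standard description by $b$-functions.
For $g\in N$, let $b_{g,w}$ be the monic polynomial of least degree with $b_{g,w}(\theta_w)g\in U^w_{<0}D\cdot g$.
If $U^w_\bullet N$ exists, the roots of $b_{g,w}$ are real, and
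\begin{equation}\label{bfun}
g\in U^w_\beta N\iff\text{all roots of $b_{g,w}$ are $\leq\beta$}.
\end{equation}

\subsection{The case of a mixed Hodge module}
Let $(N,F_\bullet N)$ underlie a mixed Hodge module. Then so does $\wt N$, and hence $U^w_\bullet N$ exists for every $w$.
We use three results of M.~Saito~\cite{MS}.
\begin{enumerate}
\item[(H1)] The Hodge filtration of the localization $\wt N$ is
\[F_p\wt N=\sum_{i\geq0}\pa_u^i\bigl(V^{-1}\wt N\cap(F_{p-i}N)[u^{\pm1}]\bigr).\]
\item[(H2)] The nearby cycles $\bigoplus_{-1<\gamma\leq0}\gr_V^\gamma\wt N$ underlie a mixed Hodge module. By (\ref{VU}) and (H1), this is $\gr^wN$ with the filtration induced by $F_\bullet N$.
\item[(H3)] If $(N',F)$ underlies a mixed Hodge module on a smooth projective variety $Z$ and $A$ is an ample line bundle, then $H^i(Z,\gr^F_q\mathrm{DR}(N')\otimes A)=0$ for all $i>0$ and all $q$. Here the de Rham complex ends in degree $0$.
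\end{enumerate}
If $F_{p_0-1}N=0$, $p\geq p_0$ and $c:=p-p_0+1$, then (H1) and (\ref{VU}) give
\begin{equation}\label{sandwich}
\bigoplus_ku^k(F_pN\cap U^w_kN)\ \subset\ F_p\wt N\ \subset\ \bigoplus_ku^k(F_pN\cap U^w_{k+c}N).
\end{equation}
It will be essential that $c$ does not depend on $w$.

We also record a fact of linear algebra.

\begin{lem}\label{linalg}
Let $F$ and $U$ be exhaustive, increasing, right continuous filtrations of a vector space, with jumps in finitely many cosets of $\ZZ$.
For $a\in\QQ_{>0}$ put $C_\gamma=\sum_\beta F_{\gamma-a\beta}\cap U_\beta$.
Then the natural map $\bigoplus_{\delta+a\beta=\gamma}\gr^F_\delta\gr^U_\beta\to\gr^C_\gamma$ is bijective, and $C_\gamma$ induces $F_{\gamma-a\beta}$ on $\gr^U_\beta$.
\end{lem}

\begin{proof}
All terms are direct limits of the corresponding terms for the finite-dimensional subspaces.
Such a subspace has a basis adapted to both filtrations (degree $-\infty$ being allowed), and in this basis the assertions are clear.
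\end{proof}

\section{The Hodge filtration of arbitrary mixed Hodge modules}

Let $(N,F_\bullet N)$ underlie a mixed Hodge module on $Y$.
Theorem~\ref{A} is a special case of the following proposition, whose other cases are used in Section~\ref{secirr}.

\begin{prop}\label{split}
Let $w_0,w_1,w_2$ be weights with $w_1+w_2=kw_0$, where $k\in\{0,1\}$, and write $U^i_\beta=U^{w_i}_\beta N$.
For $p\in\ZZ$ and $\beta_0\in\RR$, put $L=F_pN\cap U^0_{\beta_0}$.
\begin{enumerate}
\item[(i)] If $\beta_1+\beta_2=k\beta_0$, then $L=(L\cap U^1_{<\beta_1})+(L\cap U^2_{\beta_2})$.
\item[(ii)] We have $L=\sum_{\beta_1+\beta_2=k\beta_0}L\cap U^1_{\beta_1}\cap U^2_{\beta_2}$.
\end{enumerate}
\end{prop}

We first set up the geometry. Choose $p_0\leq p$ with $F_{p_0-1}N=0$, and put $c=p-p_0+1$.
Let $S$ be the toric surface with torus $T=(\CC^*)^2$, rays
\[v_0=(0,1),\qquad v_1=(1,0),\qquad v_2=(-1,k),\]
and maximal cones $\langle v_0,v_1\rangle$ and $\langle v_0,v_2\rangle$.
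It is the total space of $O_{\PP^1}(-k)$, that is, $\PP^1\times\CC$ or the blow-up of $\CC^2$ at the origin.
Put $W=Y\times S$.
Let $W_i$ and $W_{0i}$ be the affine open subsets of $W$ given by the ray $v_i$ and by the cone $\langle v_0,v_i\rangle$.
Then $W=W_{01}\cup W_{02}$ and $W_{01}\cap W_{02}=W_0$.
We write $(l)$ for the twist by the pullback of $O_{\PP^1}(l)$, which we identify with $O_W(l\Delta_1)$ for the divisor $\Delta_1$ of the ray $v_1$.

Let $d$ be a positive integer such that all $dw_i$ are integral.
As $v_1+v_2=kv_0$, there is a homomorphism $h\colon T\to H$ which sends each $v_i$ to $dw_i$.
Pull back our mixed Hodge module by the smooth map $Y\times T\to Y$, $(y,u)\mapsto h(u)^{-1}y$, and take the $*$-extension to $W$.
We denote the underlying filtered $D$-module by $(N_d,F)$.
Its space of sections on each of the above charts is $\bigoplus_\chi u^\chi N$, where $\chi$ runs over the characters of $T$.

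Split $T$ with $v_i$ as the first factor. Then $W_i=Y\times\CC\times\CC^*$, and the action of the second factor on $Y$ is removed by an automorphism of $W_i$.
After this, $N_d|_{W_i}$ is the pullback from $Y\times\CC$ of the module $\wt N$ for the weight $dw_i$.
So (\ref{sandwich}) gives, for $i=0,1,2$,
\begin{equation}\label{sandwich2}
\bigoplus_\chi u^\chi\bigl(F_pN\cap U^i_{\langle\chi,v_i\rangle/d}\bigr)\subset\Gamma(W_i,F_pN_d)\subset
\bigoplus_\chi u^\chi\bigl(F_pN\cap U^i_{(\langle\chi,v_i\rangle+c)/d}\bigr).
\end{equation}

\begin{lem}\label{vanish}
For every such $d$, we have $H^1(W,F_pN_d(c))=0$.
\end{lem}

\begin{proof}
Let $\overline Y$ be a smooth projective compactification of $Y$, and let $\overline S\subset\PP^1\times\PP^{k+1}$ be $\PP^1\times\PP^1$ or the blow-up of $\PP^2$, according as $k=0$ or $1$.
Then $W$ is the preimage of the affine open set $Y\times\CC^{k+1}$ under $f\colon\overline Y\times\overline S\to\overline Y\times\PP^{k+1}$.
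Extend the mixed Hodge module to $\overline Y\times\overline S$.
If $A$ is ample on the target of $f$, then $(f^*A^m)(l)$ is ample for $m,l\geq1$.
By (H3) for $m\gg0$ and Serre's theorems, $R^1f_*(\gr^F_q\mathrm{DR}(N_d)(l))=0$. Hence
\[H^1(W,\gr^F_q\mathrm{DR}(N_d)(l))=0\qquad(l\geq1,\ q\in\ZZ).\]

Since $W$ is a union of two affine open sets, coherent sheaves on it have no cohomology in degrees $\geq2$.
So the group above is the cokernel of the map induced on $H^1$ by the last differential of the complex.
After renumbering $q$, that differential is
$\omega_W\otimes\Theta_W\otimes\gr^F_{q-1}N_d(l)\to\omega_W\otimes\gr^F_qN_d(l)$.
We have $\omega_W=\omega_Y(k-2)$, and tensoring with a vector bundle from the affine variety $Y$ commutes with cohomology. Therefore
\[H^1(W,\Theta_W\otimes\gr^F_{q-1}N_d(l))\longrightarrow H^1(W,\gr^F_qN_d(l))\]
is surjective for all $l\geq0$.
The tangent sheaf $\Theta_W$ is a successive extension of $\Theta_Y$, $O_W(-k)$ and $O_W(2)$, and $F_{p_0-1}N_d=0$.
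By induction on $q\geq p_0$, we get $H^1(W,\gr^F_qN_d(l))=0$ for $l\geq q-p_0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{split}]
(i) Let $m\in L$. Define $\chi$ by
\[\langle\chi,v_0\rangle=\lceil d\beta_0\rceil,\qquad\langle\chi,v_1\rangle=\lceil d\beta_1\rceil-2c-1.\]
Then $\langle\chi,v_2\rangle\leq d\beta_2+2c+2$.
By (\ref{sandwich2}), $u^\chi m$ is a section of $F_pN_d$ on $W_0$.
By Lemma~\ref{vanish}, we can write $u^\chi m=s_1+s_2$ with $s_i\in\Gamma(W_{0i},F_pN_d(c\Delta_1))$.
Let $m_i$ be the coefficient of $u^\chi$ in $s_i$, so that $m=m_1+m_2$.
The divisor $\Delta_1$ meets neither $W_0$ nor $W_2$, and on $W_1$ the twist replaces $c$ by $2c$ in the second inclusion of (\ref{sandwich2}). We obtain
\[m_1,m_2\in F_pN\cap U^0_{\beta_0+(c+1)/d},\qquad m_1\in U^1_{<\beta_1},\qquad m_2\in U^2_{\beta_2+(3c+2)/d}.\]
Since $c$ is independent of $d$, the assertion follows by taking $d$ large.

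(ii) Let $m\in L$, say $m\in U^1_{\alpha_1}\cap U^2_{\alpha_2}$. If $\alpha_1+\alpha_2\leq k\beta_0$, there is nothing to prove.
Otherwise, (i) gives $m=m_1+m_2$ with $m_1\in L\cap U^1_{<\alpha_1}$ and $m_2\in L\cap U^2_{k\beta_0-\alpha_1}$.
Then $m_2\in U^1_{\alpha_1}$, so $m_2$ belongs to the right hand side, and $m_1\in U^1_{<\alpha_1}\cap U^2_{\alpha_2}$.
We repeat the argument with $m_1$. This terminates because the jumps of $U^1$ are discrete.
\end{proof}

\begin{thm}\label{decomp}
Let $M$ underlie a mixed Hodge module on a smooth affine variety with a $\CC^*$-action, for example on $E$ with $X$ affine.
Let $w$ be the identity of $\CC^*$, and put $M^{[\beta]}=U^w_\beta M\cap U^{-w}_{-\beta}M$.
Then $F_pM=\sum_\beta F_pM\cap M^{[\beta]}$ for all $p$.
The sum $M=\sum_\beta M^{[\beta]}$ is direct if and only if $\theta_w$ is locally finite on $M$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{split}(ii) with $k=0$, $(w_0,w_1,w_2)=(0,w,-w)$ and $\beta_0=0$, for which $L=F_pM$.
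If $\theta_w$ is locally finite, the $M^{[\beta]}$ are its generalized eigenspaces.
Conversely, a power of $\theta_w-\beta$ maps $M^{[\beta]}$ into $M^{[\beta]}\cap M^{[\beta-\varepsilon]}$ for small $\varepsilon>0$, and this is zero if the sum is direct.
\end{proof}

\begin{ex}
Let $M=\CC[z,(z-1)^{-1}](z-1)^{-1/2}$, with $F_0M=\CC[z](z-1)^{-1/2}$.
The section $z^i(z-1)^{-1/2}$ lies in $M^{[\beta]}$ for $i-\frac12\leq\beta\leq i$, in agreement with the theorem.
On the other hand, $\CC[z](z-1)^{1/2}$ meets every $M^{[\beta]}$ trivially. So the theorem fails for general good filtrations.
\end{ex}

\section{The Fourier-Laplace transform of a mixed Hodge module}

\subsection{The irregular Hodge filtration}
We use the algebraic setting of \cite[\S5.1]{TS}.
Let $\scrM$ be the integrable $R$-module of an irregular mixed Hodge module on a smooth affine variety $Y$.
Put $G=\scrM[\lam^{-1}]$ and $M=\scrM/(\lam-1)\scrM=G/(\lam-1)G$. We write $\overline x\in M$ for the class of $x\in G$.

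The rescaling of $\scrM$ is ${}^\tau\!\scrM=\scrM[\tau^{\pm1}]\subset G[\tau^{\pm1}]$.
Here the new $\lam$ acts as $\tau\lam$, the ring $D_Y$ acts through $G$, and $\tau\pa_\tau$ acts on $\tau^iG$ as $i-\lam\pa_\lam$.
The module ${}^\tau\!\scrM$ has a Kashiwara-Malgrange filtration $V^\bullet_\tau$ whose graded pieces have no $\lam$-torsion.
By definition, for $\alpha\in[0,1)$ the Rees module $\bigoplus_i\irrF_{\alpha+i}M\lam^i$ is the image of $V_\tau^{-\alpha}$ under $\tau^ix\mapsto\overline x\lam^i$.
The following reformulation is known when $Y$ is a point; see \cite{SY}.

\begin{lem}\label{recipe}
Let $\{\Gamma_\gamma\}_{\gamma\in\RR}$ be an exhaustive, increasing, right continuous filtration of $G$ with discrete jumps.
Assume that $\lam\Gamma_\gamma=\Gamma_{\gamma+1}$, that each $\Gamma_\gamma$ is a finitely generated $D_Y[\lam^{-1}]\langle\lam\pa_\lam\rangle$-module, and that $\lam\pa_\lam-\gamma$ is nilpotent on $\gr^\Gamma_\gamma$.
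Then $\irrF_\gamma M$ is the image of $\scrM\cap\Gamma_\gamma$.
\end{lem}

\begin{proof}
Put $V'^\gamma=\bigoplus_i\tau^i\Gamma_{i-\gamma}\subset G[\tau^{\pm1}]$.
By assumption it is a finitely generated module over $D_Y[\lam^{\pm1},\tau]\langle\tau\pa_\tau\rangle$, we have $\tau V'^\gamma=V'^{\gamma+1}$, and $\tau\pa_\tau-\gamma$ is nilpotent on $\gr_{V'}^\gamma$.
The filtration $V^\gamma_\tau[\lam^{-1}]$ has the same properties, so the two coincide by the uniqueness of the Kashiwara-Malgrange filtration.
Since ${}^\tau\!\scrM/V^\gamma_\tau$ has no $\lam$-torsion, we get
\[V^\gamma_\tau={}^\tau\!\scrM\cap V'^\gamma=\bigoplus_i\tau^i(\scrM\cap\Gamma_{i-\gamma}).\]
Now take $\gamma=-\alpha$.
\end{proof}

\subsection{The irregular Hodge filtration on $M^\wedge$}
From now on $X$ is affine and $E=X\times\CC^n_z$, with dual coordinates $\zeta_i$ on $E^\vee$.
We identify $M^\wedge$ with $M$ as a vector space and omit $\wedge$ on subspaces.
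By \cite[\S5.2]{TS}, the transform $\scrM^\wedge$ is the $\CC[\lam]$-module $\scrM$, on which
\begin{equation}\label{action}
\zeta_i,\quad\lam\pa_{\zeta_i},\quad\lam^2\pa_\lam\qquad\text{act as}\qquad\lam\pa_{z_i},\quad-z_i,\quad\lam^2\pa_\lam+\lam\eu.
\end{equation}

\begin{thm}\label{FL}
If $M$ underlies a mixed Hodge module on $E$, then $\irrF_\gamma M^\wedge=\sum_pF_pM\cap U_{\gamma-p}M$.
\end{thm}

\begin{proof}
We have $\scrM^\wedge=\bigoplus_p\lam^pF_pM$ and $G=M[\lam^{\pm1}]$. Put $\Gamma_\gamma=\bigoplus_p\lam^pU_{\gamma-p}M$.
By (\ref{action}), $\lam\pa_\lam$ acts on $\lam^pM$ as $p+\eu$, so $\lam\pa_\lam-\gamma$ is nilpotent on $\gr^\Gamma_\gamma$.
The ring $D_{E^\vee}[\lam^{-1}]$ is generated over $D_X$ by $\lam\pa_{z_i}$, $\lam^{-1}z_i$ and $\lam^{-1}$, so it is the Rees ring $\bigoplus_p\lam^pU_{-p}D_E$.
By (U1), $\Gamma_\gamma$ is finitely generated over it.
Hence Lemma~\ref{recipe} applies, and $\scrM^\wedge\cap\Gamma_\gamma=\bigoplus_p\lam^p(F_pM\cap U_{\gamma-p}M)$.
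\end{proof}

By (H2), $(\gr^UM,F)$ underlies a monodromic mixed Hodge module $\mathcal M^\infty$ on $E$.

\begin{cor}\label{special}
The filtration $\{\irrF_pM^\wedge\}_{p\in\ZZ}$ induces on $\gr_VM^\wedge=(\gr^UM)^\wedge$ the Hodge filtration of the mixed Hodge module $(\mathcal M^\infty)^\wedge$ defined in \cite{TS}.
Moreover, $\gr^{\irrF}_\gamma M^\wedge\simeq\bigoplus_{p+\beta=\gamma}\gr^F_p\gr^U_\beta M$.
\end{cor}

\begin{proof}
By Theorem~\ref{FL} and Lemma~\ref{linalg}, the second assertion holds, and $\irrF_pM^\wedge$ induces $F_{p+\lfloor-\beta\rfloor}$ on $\gr^U_\beta M$.
This is the Hodge filtration of $(\mathcal M^\infty)^\wedge$ by \cite[Corollary~1.6]{TS}.
\end{proof}

\section{Irregular mixed Hodge modules}\label{secirr}

\subsection{Exponential modules}
Let $(N,F_\bullet N)$ underlie a mixed Hodge module on $E\times\CC_t$, with Rees module $R_FN$.
Twisting by $e^{-t/\lam}$ and integrating along $t$ gives
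\[\scrM=R_FN/(\lam\pa_t-1)R_FN,\qquad M=N/(\pa_t-1)N,\]
where $\lam^2\pa_\lam$ sends the class of $\lam^pg$ to that of $\lam^{p+1}(p+t\pa_t)g$.
Both $\scrM$ and $\scrM^\wedge$ are direct images of exponentially twisted mixed Hodge modules, so they underlie irregular mixed Hodge modules \cite{Sab}.
The modules $\scrM$ obtained in this way are those we call exponential. We fix one for the rest of the paper.

\begin{rem}\label{scope}
Mochizuki~\cite[\S1.5]{Moc} shows that, if one allows real coefficients and real exponents for $N$, this construction yields all rescalable integrable mixed twistor $D$-modules with real structure.
We keep rational coefficients, as in \cite{TS}. Our proofs never use the rationality of the exponents.
\end{rem}

The torus $(\CC^*)^2$ acts on $E\times\CC_t$ by scaling $t$ and $z$.
Let $w_t$ and $w_z$ be the weights with vector fields $t\pa_t$ and $\eu$.
We write $U^t$, $U^z$ and $U^{(a)}$ for the filtrations of $N$ attached to $w_t$, $w_z$ and $w_t+aw_z$, where $a\in\QQ_{\geq0}$.

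We have $G=N[\pa_t^{-1}]$, with $\lam=\pa_t^{-1}$ and $\lam\pa_\lam=t\pa_t$.
This is the direct limit of copies of $N$ under $\pa_t$, the $p$-th copy being mapped to $G$ by $g\mapsto\lam^pg$.
In this description $\scrM=\varinjlim F_pN$ and $\lam\scrM=\varinjlim F_{p-1}N$. We define subspaces of $G$ by
\[\Gamma^a_\gamma:=\varinjlim_pU^{(a)}_{\gamma-p}N,\qquad B_\beta:=\varinjlim_pU^z_\beta N.\]
Then $\lam\Gamma^a_\gamma=\Gamma^a_{\gamma+1}$ and $\lam B_\beta=B_\beta$.
Finite sums and intersections of these subspaces can be computed before taking the limit.

\begin{prop}\label{present}
The subspace $\irrF_\gamma M$ is the image of $\scrM\cap\Gamma^0_\gamma$, that is, of $\sum_pF_pN\cap U^t_{\gamma-p}N$.
The subspace $\irrF_\gamma M^\wedge$ is the image of $\scrM\cap\Gamma^1_\gamma$, that is, of $\sum_pF_pN\cap U^{(1)}_{\gamma-p}N$.
\end{prop}

\begin{proof}
For $a=0,1$, grade the ring $D_{E\times\CC}[\pa_t^{-1}]=D_E[\lam^{\pm1}]\langle t\pa_t\rangle$ by the weight $w_t+aw_z$.
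Since $\lam$ is a unit of degree $1$, (U1) shows that $\Gamma^a_\gamma$ is finitely generated over the part of degree $\leq0$.
For $a=0$ this part is $D_E[\lam^{-1}]\langle t\pa_t\rangle$.
For $a=1$ it is $D_{E^\vee}[\lam^{-1}]\langle t\pa_t+\eu\rangle$, and by (\ref{action}) the operator $t\pa_t+\eu$ is the $\lam\pa_\lam$ of $\scrM^\wedge$.
The nilpotence condition follows from (U2). So Lemma~\ref{recipe} applies in both cases.
\end{proof}

\begin{lem}\label{divide}
Let $h\in G$ and $x=(\lam-1)h$.
If $x$ lies in $\scrM$, in $\Gamma^a_\gamma$, or in $\Gamma^a_\gamma+B_\beta$, then $h$ lies in $\scrM$, in $\Gamma^a_{\gamma-1}$, or in $\Gamma^a_{\gamma-1}+B_\beta$, respectively.
\end{lem}

\begin{proof}
Take $i\gg0$ in the identities
\[h=\lam^ih-(1+\dots+\lam^{i-1})x=\lam^{-i}h+(\lam^{-1}+\dots+\lam^{-i})x.\qedhere\]
\end{proof}

To compare the filtrations of $N$ and $M$, we use a theorem of Ginsburg (\cite[Appendix~A]{Gin}; see also \cite{Wu}).
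Let $\Delta$ be a normal crossing divisor in a smooth variety $Z$, let $j$ be the inclusion of its complement, and let $N'$ be regular holonomic on $Z\setminus\Delta$.
The theorem says that, for any coherent $D_Z(\log\Delta)$-submodule of $j_*N'$ which restricts to $N'$, the characteristic variety in $T^*Z(\log\Delta)$ is the closure of $\Ch(N')$.

\begin{lem}\label{image}
For $w=\pm w_z$, the filtration $U^w_\bullet M$ exists and is the image of $U^w_\bullet N$.
\end{lem}

\begin{proof}
The image clearly satisfies (U2). If the $g_j$ are as in (U1) for $N$, then the image of $U^w_\beta N$ is $\sum_{j}\sum_{l\geq0}U^w_{\beta-\beta_j}D_E\cdot\overline{t^lg_j}$.
So it suffices to show that, for every $g\in N$,
\begin{equation}\label{monic}
\overline{t^lg}\in\sum_{i<l}U^w_0D_E\cdot\overline{t^ig}\qquad(l\gg0).
\end{equation}
Regard $g$ as a section of $\wt N[t^{-1}]$ on $Z=E\times\CC_u\times\CC_{t'}$, where $t'=1/t$, and let $\Delta=\{ut'=0\}$.
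Let $\Lambda\subset T^*Z(\log\Delta)$ be the characteristic variety of $D_Z(\log\Delta)g$.
Denote by $\eta$ the cotangent vector of $E$, and by $\xi$ and $\rho$ the symbols of $u\pa_u$ and $t\pa_t$.

By Ginsburg's theorem, any point of $\Lambda\cap\{t'=0\}$ is the center of an analytic arc whose other points lie in a conic Lagrangian subvariety of $T^*(Z\setminus\Delta)$.
The Liouville form $\eta\,dy+\xi\,du/u-\rho\,dt'/t'$ vanishes on this arc.
Taking its residue, we get $\xi\cdot\mathrm{ord}(u)=\rho\cdot\mathrm{ord}(t')$ at the center, where $\mathrm{ord}(t')>0$.
Thus $\rho$ vanishes on $\Lambda\cap\{t'=\eta=\xi=0\}$.
By the Nullstellensatz, for some $e\geq0$ the section $g$ is killed by an operator of order $e$ whose symbol is $\rho^e$ modulo $(t',\eta,\xi)$. This operator has the form
\[P=\sum_{i\geq0}\sum_{j\leq e}P_{ij}\,t^{-i}(t\pa_t)^j,\qquad P_{ij}\in D_E[u]\langle u\pa_u\rangle,\quad P_{0e}=1.\]

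For all large $m$, the operator $t^mP$ is polynomial in $t$ and kills $g$ in $\wt N=N[u^{\pm1}]$.
Take the coefficient of $u^0$ in this relation. This replaces each $P_{ij}$ by an element of $U^w_0D_E$ and leaves $P_{0e}=1$ unchanged.
Modulo $(\pa_t-1)\CC[t]\langle\pa_t\rangle$, the operator $t^{m-i}(t\pa_t)^j$ is a monic polynomial in $t$ of degree $m-i+j$.
This gives (\ref{monic}) for $l=m+e$.
\end{proof}

\begin{thm}\label{irrdecomp}
For every $\gamma\in\RR$, we have
\begin{align}
\irrF_\gamma M&=\sum_\beta\irrF_\gamma M\cap M^{[\beta]},\notag\\
\irrF_\gamma M^\wedge&\subset\sum_\beta\irrF_{\gamma-\beta}M\cap U_\beta M.\label{incl}
\end{align}
\end{thm}

\begin{proof}
Proposition~\ref{split}(ii) with $k=0$ and $(w_0,w_1,w_2)=(w_t,w_z,-w_z)$ gives
\[F_pN\cap U^t_{\gamma-p}=\sum_\beta F_pN\cap U^t_{\gamma-p}\cap U^{w_z}_\beta\cap U^{-w_z}_{-\beta}.\]
With $k=1$ and $(w_0,w_1,w_2)=(w_t+w_z,w_t,w_z)$, it gives
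\[F_pN\cap U^{(1)}_{\gamma-p}\subset\sum_\beta F_pN\cap U^t_{\gamma-\beta-p}\cap U^z_\beta.\]
Take images in $M$, and use Proposition~\ref{present} and Lemma~\ref{image}.
\end{proof}

\subsection{Slopes at infinity}
For $a\in\QQ_{>0}$, filter $D_E$ by $L^a_sD_E=\sum_{p+ak\leq s}F_pD_E\cap U_kD_E$.
Thus $z_i$, $\pa_{z_i}$ and the vector fields on $X$ have degrees $a$, $1-a$ and $1$.
The associated graded ring is the commutative ring $O(T^*X)[z,\zeta]$, and the symbol of $\eu$ is $\sigma(\eu)=\sum_iz_i\zeta_i$.
Let $\Ch^a(M)$ be the support of the graded module of a good $L^a$-filtration of $M$.
As usual, it does not depend on the good filtration, and it can only decrease on passing to a submodule.
The following is Laurent's notion of slope \cite{Lau}, taken at infinity in the fibers.

\begin{defi}\label{slopes}
We say that $M$ has \emph{no slopes at infinity} if $\sigma(\eu)$ vanishes on $\Ch^a(M)$ for every $a\in\QQ_{>0}$.
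Equivalently, for every such $a$ and every $m\in M$, there is $d\geq0$ with $\eu^dm\in L^a_{<d}D_E\cdot m$.
\end{defi}

\begin{ex}\label{counter}
A monodromic module has no slopes at infinity.
Neither does $\CC[z^{\pm1}]e^{1/z}$, which is irregular and not monodromic.
For $M=\CC[z]e^z$ the condition fails at $a=1$.
In this case $e^z=\pa_ze^z$, so $U_\beta M=M$ for all $\beta$.
The right hand side of (\ref{incl}) is therefore all of $M$, while the left hand side is zero for $\gamma\ll0$.
\end{ex}

We first transfer the condition from $M$ to $N$.

\begin{lem}\label{bimon}
If $M$ has no slopes at infinity, then $\eu$ and $t\pa_t$ are locally finite on $K:=\gr^{w_t+aw_z}N$ for every $a\in\QQ_{>0}$.
\end{lem}

\begin{proof}
Let $g\in F_pN\cap U^{(a)}_\beta N$, and choose $d$ and $Q\in L^a_{<d}D_E$ with $\eu^d\overline g=Q\overline g$.
Put $\gamma=p+\beta+d$ and $x=\lam^{p+d}\eu^dg\in\scrM\cap\Gamma^a_\gamma$.
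An operator in $F_iD_E\cap U_kD_E$ maps $g$ into $F_{p+i}N\cap U^{(a)}_{\beta+ak}N$.
So $Q\overline g$ lifts to some $x'\in\scrM\cap\Gamma^a_{<\gamma}$.
Then $x-x'=(\lam-1)h$, where $h\in\scrM\cap\Gamma^a_{\gamma-1}$ by Lemma~\ref{divide}. Hence
\[x=(x'-h)+\lam h\in(\scrM\cap\Gamma^a_{<\gamma})+(\lam\scrM\cap\Gamma^a_\gamma).\]
In the copy of $N$ of index $q=p+d+e$ with $e\gg0$, this reads
\[\pa_t^e\eu^dg\in(F_qN\cap U^{(a)}_{<\beta-e}N)+(F_{q-1}N\cap U^{(a)}_{\beta-e}N).\]
So $\sigma(\pa_t)\sigma(\eu)$ is locally nilpotent on $\gr^FK$.
By (H2), $K$ is regular holonomic and $F_\bullet K$ is good. Thus $\sigma(\pa_t)\sigma(\eu)$ vanishes on $\Ch(K)$.

By (U2), $t\pa_t+a\eu$ is locally finite on $K$, so $t\sigma(\pa_t)+a\sigma(\eu)$ also vanishes on $\Ch(K)$.
Multiplying it by $\sigma(\eu)$, we see that $\sigma(\eu)$ vanishes on $\Ch(K)$.
Hence the perverse sheaf of $K$ is locally constant on the orbits of $\eu$ \cite[Proposition~5.4.5, Theorem~11.3.3]{KS}.
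For a regular holonomic module this means that $\eu$ is locally finite \cite[Proposition~7.12]{Bry}.
As $\eu$ commutes with $t\pa_t+a\eu$, the operator $t\pa_t$ is locally finite too.
\end{proof}

\begin{lem}\label{convex}
If $M$ has no slopes at infinity, then $U^t_\alpha N\cap U^z_\beta N\subset U^{(a)}_{\alpha+a\beta}N$ for all $\alpha,\beta\in\RR$ and $a\in\QQ_{>0}$.
\end{lem}

\begin{proof}
We use only the conclusion of Lemma~\ref{bimon}.
The direct image by a closed embedding of $X$ in an affine space is the tensor product with a locally free $D_X$-module.
It is faithful and exact, and it commutes with the filtrations $U^w$.
So we may assume that $N$ is a module over a Weyl algebra.

Let $g\in U^t_\alpha N\cap U^z_\beta N$, with annihilator $I$.
Put $e=w_z-w_t$, and $w[s]=w_t+se$ for $s\in[0,1]\cap\QQ$.
Let $\varphi(s)$ be the largest root of $b_s:=b_{g,w[s]}$, or $-\infty$ if there is none.
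By (\ref{bfun}), we must show that
\[\psi(s):=\varphi(s)-(1-s)\alpha-s\beta\leq0,\]
and we know this for $s=0$ and $s=1$.

Let $\ini_wI$ be the ideal spanned by the components of highest $w$-degree of the elements of $I$.
Then $b_s(\theta_{w[s]})$ generates $\ini_{w[s]}I\cap\CC[\theta_{w[s]}]$.
By the theory of the Gr\"obner fan (\cite{ACG}, \cite[\S2.1]{SST}), there are rational numbers $0=s_0<\dots<s_r=1$ such that $\ini_{w[s]}I$ is a constant ideal $I_j$ for $s_{j-1}<s<s_j$, and
\begin{equation}\label{fan}
I_j=\ini_e(\ini_{w[s_{j-1}]}I)=\ini_{-e}(\ini_{w[s_j]}I).
\end{equation}
The ideal $I_j\cap\CC[t\pa_t,\eu]$ contains $b_s(\theta_{w[s]})$ for all these $s$.
So its zero set $Z_j$ is a finite subset of $\RR^2$, and
\[\varphi(s)=\max_{(x,y)\in Z_j}\bigl((1-s)x+sy\bigr)\qquad(s_{j-1}<s<s_j).\]
Thus $\varphi$ is convex or identically $-\infty$ on this interval.
By (\ref{fan}), $I_j$ also contains $b_s(\theta_{w[s]})$ for $s=s_{j-1}$ and $s=s_j$.
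Hence the limits of $\varphi$ at the two ends do not exceed its values there.

It follows that $\psi$ attains its maximum at some $s_j$.
Suppose that the maximum is positive, and take the least such $j$. Then $0<j<r$.
By convexity, $\psi<\psi(s_j)$ on $(s_{j-1},s_j)$. So for small $\varepsilon>0$,
\begin{equation}\label{corner}
\varphi(s_j-\varepsilon)+\varphi(s_j+\varepsilon)<2\varphi(s_j).
\end{equation}

The class of $g$ in $\gr^{w[s_j]}_{\varphi(s_j)}N$ is nonzero and is killed by $\ini_{w[s_j]}I$.
By Lemma~\ref{bimon}, it is a finite sum of generalized eigenvectors of $\theta_e$. The eigenvalues are real, because $\gr^{w[s_j]}N$ underlies a mixed Hodge module.
Let $g_+$ and $g_-$ be the components with the largest eigenvalue $\nu_+$ and the smallest eigenvalue $\nu_-$.
By (\ref{fan}), $I_{j+1}$ kills $g_+$ and $I_j$ kills $g_-$. Therefore
\[\varphi(s_j+\varepsilon)\geq\varphi(s_j)+\varepsilon\nu_+,\qquad\varphi(s_j-\varepsilon)\geq\varphi(s_j)-\varepsilon\nu_-.\]
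Since $\nu_+\geq\nu_-$, this contradicts (\ref{corner}).
\end{proof}

\begin{lem}\label{distrib}
If $M$ has no slopes at infinity, then for all $\delta,\beta\in\RR$ we have
\[\scrM\cap(\Gamma^0_\delta+B_\beta)=(\scrM\cap\Gamma^0_\delta)+(\scrM\cap B_\beta).\]
\end{lem}

\begin{proof}
Pass to the direct limit in Lemma~\ref{convex}, and in Proposition~\ref{split}(i) with $k=1$, $w_1=aw_z$ and $w_2=w_t$. For all $\delta$, $\beta$ and $a\in\QQ_{>0}$, we get
\begin{align}
\Gamma^0_\delta\cap B_\beta&\subset\Gamma^a_{\delta+a\beta},\label{one}\\
\scrM\cap\Gamma^a_{\delta+a\beta}&\subset(\scrM\cap\Gamma^0_\delta)+(\scrM\cap B_{<\beta}).\label{two}
\end{align}
Let $x=x_1+x_2\in\scrM$ with $x_1\in\Gamma^0_\delta$ and $x_2\in B_\beta$.
Choose $\beta'$ and $\delta'$ with $x_1\in B_{\beta'}$ and $x_2\in\Gamma^0_{\delta'}$.
If $\beta'\leq\beta$, then $x\in\scrM\cap B_\beta$.
Otherwise take $a$ so large that $\delta'+a\beta\leq\delta+a\beta'$.
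Then $x\in\Gamma^a_{\delta+a\beta'}$ by (\ref{one}).
By (\ref{two}), $x=y+y'$ with $y\in\scrM\cap\Gamma^0_\delta$ and $y'\in\scrM\cap B_{<\beta'}$.
Now $y'=(x_1-y)+x_2$ with $x_1-y\in\Gamma^0_\delta\cap B_{<\beta'}$.
We repeat the argument with $y'$. This terminates because the jumps of $B$ are discrete.
\end{proof}

\subsection{The irregular Hodge filtration of the Fourier-Laplace transform}

\begin{thm}\label{irrFL}
The inclusion (\ref{incl}) is an equality for all $\gamma\in\RR$ if and only if $M$ has no slopes at infinity.
\end{thm}

\begin{proof}
Assume that $M$ has no slopes at infinity, and let $m\in\irrF_\delta M\cap U_\beta M$.
By Proposition~\ref{present} and Lemma~\ref{image}, $m$ has lifts $x\in\scrM\cap\Gamma^0_\delta$ and $x'\in B_\beta$.
Multiplying $x'$ by a power of $\lam$, we may assume that $x'\in\scrM$.
Write $x-x'=(\lam-1)h$.
By Lemma~\ref{divide}, $h\in\scrM\cap(\Gamma^0_{\delta-1}+B_\beta)$.
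By Lemma~\ref{distrib}, $h=h_1+h_2$ with $h_1\in\scrM\cap\Gamma^0_{\delta-1}$ and $h_2\in\scrM\cap B_\beta$. Then
\[x-(\lam-1)h_1=x'+(\lam-1)h_2\]
is a lift of $m$ to $\scrM\cap\Gamma^0_\delta\cap B_\beta$.
By (\ref{one}) it lies in $\scrM\cap\Gamma^1_{\delta+\beta}$.
So $m\in\irrF_{\delta+\beta}M^\wedge$ by Proposition~\ref{present}.

Conversely, assume that (\ref{incl}) is an equality for all $\gamma$, and write $F_\delta=\irrF_\delta M$ and $U_\beta=U_\beta M$.
The filtration $\irrF_\bullet M^\wedge$ is good with respect to the order filtration of $D_{E^\vee}$, which is $L^1_\bullet D_E$.
Hence $F_\delta\cap U_\beta=0$ for $\delta+\beta\ll0$. Moreover, by Lemma~\ref{linalg}, the bigraded module $\gr^F\gr^UM$ is finitely generated over $O(T^*X)[z,\zeta]$.
Lift a finite set of bihomogeneous generators to elements $m_j\in F_{\delta_j}\cap U_{\beta_j}$.
By induction on $\delta+\beta$, where $\delta$ and $\beta$ range over the jumps, we obtain
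\[F_\delta\cap U_\beta=\sum_j(F_{\delta-\delta_j}D_E\cap U_{\beta-\beta_j}D_E)\,m_j.\]
So for every $a\in\QQ_{>0}$, the filtration $\sum_\beta F_{\gamma-a\beta}\cap U_\beta$ is a good $L^a$-filtration.
By Lemma~\ref{linalg} its graded module is $\gr^F\gr^UM$, on which $\sigma(\eu)$ is nilpotent by (U2).
Thus $M$ has no slopes at infinity.
\end{proof}

\begin{cor}\label{irrmon}
If $M$ is monodromic, then
\[\irrF_\gamma M=\bigoplus_\beta\irrF_\gamma M\cap M^\beta,\qquad\irrF_\gamma M^\wedge=\bigoplus_\beta\irrF_{\gamma-\beta}M\cap M^\beta.\]
\end{cor}

\begin{proof}
The first formula follows from Theorem~\ref{irrdecomp}, since $M^{[\beta]}=M^\beta$.
It gives $\irrF_\delta M\cap U_\beta M=\bigoplus_{\beta'\leq\beta}\irrF_\delta M\cap M^{\beta'}$.
As $M$ has no slopes at infinity, the second formula follows from Theorem~\ref{irrFL}.
\end{proof}

\end{document}
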